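\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\tf}{\textsc{f}}

\begin{document}

\title[Typical and averaged correlation lengths]
{The ratio of averaged and typical correlation lengths at the depinning transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study disordered pinning and copolymer models as the critical point is approached from the localized phase. Two quantities vanish there: the free energy $\tf$, and the decay rate $\mu\le\tf$ of the averaged inverse partition function, which governs the longest excursion. We prove that $\mu\ge c\,\tf$ up to the critical point, for every loop exponent $\alpha>1$ and every disorder strength. If the quenched and annealed critical points differ, we also prove that $\mu\le(1-c)\tf$. For the $(1+1)$--dimensional wetting model, it follows that the ratio of the averaged to the typical correlation length stays bounded away from both $1$ and $\infty$. The proofs rest on stopping times and a comparison of dyadic scales. They require no information on the critical behavior of $\tf$.
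\\ \\
\textit{Mathematics Subject Classification: 82B44, 82B27, 60K35}
\\ \\
\textit{Keywords: Pinning and Wetting Models, Copolymers, Correlation Lengths, Relevant Disorder, Finite--Size Criteria.}
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer attracted by a disordered line is a standard model for wetting of a rough substrate and for DNA denaturation \cite{G}. It has a localized phase, where the free energy $\tf$ is positive, and a delocalized phase, where $\tf=0$.

The localized phase has two natural length scales. The first is $1/\tf$. The second is $1/\mu$, where $\mu$ is the exponential decay rate of $\bbE[1/Z_N]$ and $Z_N$ is the partition function. This second length is sensitive to rare unfavorable stretches of disorder, and the longest excursion of a polymer of size $N$ has length about $(\log N)/\mu$ \cite{AZ,GTloc}. For the $(1+1)$--dimensional wetting model, Toninelli \cite{T} showed that $1/\tf$ and $1/\mu$ are the typical and the disorder--averaged correlation lengths; see \cite{Tcorr} for related bounds in other models. He asked whether the two lengths have the same critical behavior. In some disordered systems they do not, the random transverse field Ising chain being the standard example \cite{Fisher}.

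It is known that $c\,\tf^2\le\mu<\tf$ near criticality \cite{GTloc}, and the lower bound was improved in \cite{T} to $c\,\tf^2/|\partial_h\tf|$, where $h$ is the pinning parameter. Giacomin and Toninelli \cite{GTirr} then proved that $\mu/\tf\to1$ for weak Gaussian disorder in the regime where disorder is irrelevant. We refer to \cite{GZ} for a recent study of the localized phase. Outside the irrelevant regime, the bound of \cite{T} is the best we have found in the literature. It loses a factor that vanishes at least linearly at the critical point.

Here we determine the order of $\mu$. Theorem \ref{th:lower} shows that $\mu/\tf$ is bounded below for every loop exponent larger than one, whether disorder is relevant or not. Theorem \ref{th:upper} shows that $\mu/\tf$ stays away from $1$ whenever disorder shifts the critical point. So relevant disorder does separate the two correlation lengths, but only by a bounded factor. Section \ref{sec:cop} gives the same results for copolymers.

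\section{Random pinning models}
\label{sec:model}

We use the conventions of \cite{T}. The returns of the polymer to the line form a renewal process with inter--arrival law
\begin{equation}
\label{eq:K}
K(n)=\frac{L(n)}{n^\alpha},\qquad n\ge1,\qquad \sum_nK(n)\le1,
\end{equation}
where $\alpha\ge1$ and $L$ is positive and slowly varying. Periodic laws reduce to this case by rescaling time, which leaves $\mu/\tf$ unchanged. Much of the literature writes $1+\alpha$ for our $\alpha$.

The charges $\go_1,\go_2,\ldots$ are IID with law $\bbP$, centered and of unit variance. We assume that $\lambda(s):=\log\bbE e^{s\go_1}$ is finite for every real $s$. We fix $\beta>0$ throughout, and for $h\in\mathbb R$ we set
\begin{equation}
\label{eq:kpin}
\xi_n=e^{\beta\go_n-h},\qquad k(x,y)=K(y-x)\,\xi_y\quad(0\le x<y).
\end{equation}
The partition functions are $Z_{x,x}=1$ and
\begin{equation}
\label{eq:Z}
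Z_{x,y}=\sum_{j\ge1}\ \sum_{x=x_0<\cdots<x_j=y}\ \prod_{i=1}^jk(x_{i-1},x_i),
\qquad Z_N=Z_{0,N}.
\end{equation}
The variable $Z_{x,y}$ depends only on $\go_{x+1},\ldots,\go_y$, and $Z_{x,z}\ge Z_{x,y}Z_{y,z}$ for $x\le y\le z$. By super--additivity, the limits
\begin{equation}
\tf(h)=\lim_{N\to\infty}\frac1N\bbE\log Z_N,
\qquad
\mu(h)=-\lim_{N\to\infty}\frac1N\log\bbE\Big[\frac1{Z_N}\Big]
\end{equation}
exist, and $0\le\mu\le\tf$. Moreover $N^{-1}\log Z_N\to\tf$ almost surely \cite{G}.

There is a finite critical point $h_c$ such that $\tf(h)>0$ if and only if $h<h_c$. The annealed partition function $\bbE Z_N$ grows exponentially if and only if
\begin{equation}
h<h_a:=\lambda(\beta)+\log\sum_nK(n),
\end{equation}
so $h_c\le h_a$. We say that the critical point is \emph{shifted} if $h_c<h_a$. Berger and Lacoin \cite[Theorem 2.1]{BL}, completing earlier work that includes \cite{AlZ,DGLT,GLT}, proved that it is shifted for every $\beta>0$ if and only if
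\begin{equation}
\label{eq:relevant}
\sum_{n\ge1}\frac1{n^{4-2\alpha}L(n)^2}=\infty.
\end{equation}
This holds when $\alpha>3/2$, and when $\alpha=3/2$ and $L$ has a finite limit.

All our bounds are uniform in $h\in I:=[h_c-1,h_c)$. Constants may depend on $K$, $\beta$ and $\bbP$, but never on $h\in I$ or on a length scale.

\section{Main results}

\subsection{$\mu$ and $\tf$ have the same order}

Theorem 3.3 of \cite{T} states, for bounded charges, that
\begin{equation}
\label{eq:old}
\mu(h)\ge c\,\frac{\tf(h)}{|\tf'(h)|}\,\tf(h),\qquad h\in I.
\end{equation}
By convexity, $\tf/|\tf'|\le h_c-h$. Our first result removes this vanishing factor.

\begin{theorem}
\label{th:lower}
Let $\alpha>1$ and $\beta>0$. There exists $c>0$ such that
\begin{equation}
\label{eq:lower}
\mu(h)\ge c\,\tf(h)\qquad\text{for every }h\in I.
\end{equation}
\end{theorem}

Since $\mu\le\tf$, only the constant can be improved. If $\tf$ and $\mu$ have critical exponents $\nu_\tf$ and $\nu_\mu$, then $\nu_\mu=\nu_\tf$, whereas \eqref{eq:old} gives $\nu_\mu\le\nu_\tf+1$. The bound \eqref{eq:lower} says more than this, because it also excludes logarithmic corrections to $\mu/\tf$. The distinction matters if $\tf$ has an essential singularity, as predicted for relevant disorder in \cite{DR}. In that case a power of $\log(1/\tf)$ is a power of $1/(h_c-h)$.

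At the boundary value $\alpha=1$ we obtain only the following weaker bound. It still gives $\log\mu/\log\tf\to1$.

\begin{proposition}
\label{th:log}
Let $\alpha\ge1$ and $\beta>0$. There exists $c>0$ such that $\mu\ge c\,\tf/\log(2+1/\tf)$ on $I$.
\end{proposition}

\subsection{A shifted critical point separates $\mu$ from $\tf$}

The strict inequality $\mu<\tf$ of \cite{GTloc} leaves open whether $\mu/\tf$ tends to $1$.

\begin{theorem}
\label{th:upper}
If $h_c<h_a$, there exists $c>0$ such that
\begin{equation}
\label{eq:upper}
\mu(h)\le(1-c)\,\tf(h)\qquad\text{for every }h\in I.
\end{equation}
\end{theorem}

\begin{rem}\rm
The hypothesis cannot be dropped. Suppose that the charges are Gaussian, $\alpha>1$ and the series \eqref{eq:relevant} converges. Then $\mu/\tf\to1$ as $h\uparrow h_c$, for small $\beta$ \cite[Theorem 2.4]{GTirr}. Hence, for weak Gaussian disorder and $\alpha>1$, the ratio $\mu/\tf$ tends to $1$ if and only if \eqref{eq:relevant} fails. We do not prove that $\mu/\tf$ has a limit in the shifted case.
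\end{rem}

\subsection{Correlation lengths of the wetting model}

Consider the $(1+1)$--dimensional wetting model of \cite[Section 3.3]{T}, based on the simple random walk above a hard wall, with bounded charges. Let $C_\go(n)$ be the infinite--volume covariance of the indicators of contact at a fixed even site and at the site $n$ steps further, with $n$ even. Theorem 3.5 of \cite{T} states that, for $h<h_c$,
\[
\frac1{\ell_{\rm typ}}:=-\lim_n\frac1n\log C_\go(n)=\tf\quad\text{a.s.},
\qquad
\frac1{\ell_{\rm av}}:=-\lim_n\frac1n\log\bbE C_\go(n)=\mu .
\]
For this model $\alpha=3/2$ and $L$ has a positive finite limit, so \eqref{eq:relevant} holds. Our two theorems therefore answer the question in \cite[Remark 3.6]{T}.

\begin{corollary}
For the wetting model and every $\beta>0$,
\[
1<\liminf_{h\uparrow h_c}\frac{\ell_{\rm av}}{\ell_{\rm typ}}
\le\limsup_{h\uparrow h_c}\frac{\ell_{\rm av}}{\ell_{\rm typ}}<\infty .
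\]
\end{corollary}

\section{Generalization to copolymers at a selective interface}
\label{sec:cop}

In the copolymer model each excursion lies above or below the interface with probability $1/2$, and the monomers below it collect their charges. We assume $\sum_nK(n)=1$, write $\xi_{(x,y]}=\xi_{x+1}\cdots\xi_y$, and replace the weight in \eqref{eq:kpin} by
\begin{equation}
\label{eq:kcop}
k(x,y)=K(y-x)\,\frac{1+\xi_{(x,y]}}2 .
\end{equation}
The quantities $Z_{x,y}$, $\tf$, $\mu$, $h_c$ and $h_a=\lambda(\beta)$ are defined as before. We use two known facts. First, $h_c>0$ \cite{BG}, \cite[Chapter 6]{G}. Second, $h_c<h_a$ for every $\beta>0$ if $\alpha>1$; this is proved in \cite{BGLT} for asymptotically constant $L$ and in \cite{BHO} in general. For this model we set $I=[h_c/2,h_c)$.

\begin{theorem}
\label{th:cop}
For the copolymer with $\alpha>1$ and $\beta>0$, there exists $c>0$ such that $c\,\tf\le\mu\le(1-c)\tf$ on $I$. Proposition \ref{th:log} also holds for the copolymer.
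\end{theorem}

The proofs below treat both models together. The exception is Section \ref{sec:noshift}, which is not needed for the copolymer.

\section{Proof of the results}

The letters $c,C$ denote positive constants that may change from line to line. Let $\cF_t=\sigma(\go_1,\ldots,\go_t)$ and $\kappa=\alpha+1$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $C_K\ge1$ such that
\begin{equation}
\label{eq:potter}
K(n')\ge C_K^{-1}K(n)\min\{1,(n/n')^\kappa\}\qquad\text{for all }n,n'\ge1 .
\end{equation}
Put $\zeta_n=\xi_n$ for the pinning model and $\zeta_n=1/2$ for the copolymer, so that $k(x,y)\ge K(y-x)\zeta_y$. We work with partition functions that have one or two free ends:
\begin{gather*}
Y_{s,t}=\sum_{y=s}^tZ_{s,y},\qquad Y_t=Y_{0,t},\\
W_{s,t}=\sum_{s<x\le y\le t}\zeta_xZ_{x,y},\qquad X_\ell=K(\ell)\,W_{0,\ell}.
\end{gather*}
Note that $Y_t\ge1$ and that $Y_t$ increases with $t$.

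The plan is as follows. If $X_\ell$ is large with reasonable probability, then $\mu\ge c/\ell$. If the median of $Y_\ell$ is bounded, then $\tf\le C/\ell$. In the shifted case we show that these two criteria meet at the same scale, up to a constant factor. In the unshifted case we compare $\mu$ directly with the annealed free energy.

\subsection{Two finite--size criteria and proof of Proposition \ref{th:log}}

We first estimate the cost of cutting the polymer at a site $t$. Let $\Gamma_t=1$ for the pinning model, and
\[
\Gamma_t=1+\sup_{v>t}\frac{\xi_{(t,v]}}{K(v-t)}
\]
for the copolymer. In both cases $\Gamma_t$ is independent of $\cF_t$, and
\begin{equation}
\label{eq:Gamma}
\|\log\Gamma_t\|_2\le C,
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\bbP)$. Indeed, for the copolymer choose $s\in(0,1)$ with $\lambda(s\beta)<sh_c/2$. Then $\bbE\Gamma_t^s\le1+\sum_nK(n)^{-s}e^{n(\lambda(s\beta)-sh)}\le C$ on $I$.

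For $t\ge1$, define the $\cF_{t-1}$--measurable variable
\[
\rho_t=\sum_{x=0}^{t-1}Z_xK(t-x)\le Y_{t-1}.
\]

\begin{lemma}
\label{lem:cut}
For $0\le t<v$,
\begin{equation}
\label{eq:flux}
\sum_{x=0}^tZ_xk(x,v)\le\zeta_v\sum_{x=0}^tZ_xK(v-x)+C\,\Gamma_tZ_t\,k(t,v).
\end{equation}
For $0\le t\le N$,
\begin{equation}
\label{eq:cut}
Z_N\le C\,\Gamma_tY_tZ_{t,N},\qquad Y_N\le C\,\Gamma_tY_tY_{t,N}.
\end{equation}
For $t\ge1$,
\begin{equation}
\label{eq:step}
\zeta_t\rho_t\le Z_t\le C(1+\xi_t)\rho_t .
\end{equation}
\end{lemma}

\begin{proof}
For the pinning model, the left side of \eqref{eq:flux} equals the first term on the right, and $Z_t=\xi_t\rho_t$. For the copolymer, the left side has the additional term
\begin{equation}
\label{eq:below}
\frac12\sum_{x=0}^tZ_xK(v-x)\,\xi_{(x,t]}\,\xi_{(t,v]}\le C\,Z_t\,\xi_{(t,v]} .
\end{equation}
To see this inequality, use $K(v-x)\le C_KK(t-x)$ for $x<t$, together with $\sum_{x<t}Z_xK(t-x)\xi_{(x,t]}\le2Z_t$. Since $\xi_{(t,v]}\le2\Gamma_tk(t,v)$, we get \eqref{eq:flux}. Taking $v=t+1$ in \eqref{eq:below} and using $K(1)Z_t\le\rho_{t+1}$ gives the upper bound in \eqref{eq:step}. The lower bound is immediate.

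Finally, $\zeta_vK(v-x)\le C_Kk(t,v)$ for $x\le t$. So the right side of \eqref{eq:flux} is at most $C\Gamma_tY_tk(t,v)$. Decomposing each path according to its first contact $v>t$ gives \eqref{eq:cut}.
\end{proof}

The first criterion is a version of the rare--stretch strategy of \cite{BG,GTsmooth}.

\begin{lemma}
\label{lem:mu}
There are constants $A,c>0$ with the following property. If $\ell\ge1$, $q\in(0,1]$ and $\bbP(X_\ell\ge Aq^{-\kappa})\ge q$, then $\mu\ge cq/\ell$.
\end{lemma}

\begin{proof}
Let $A=C_K^2(\kappa+3)^\kappa2^{\kappa+2}$, $r=\lceil(\kappa+2)/q\rceil$ and $n=r\ell$. Call the block $((i-1)n,in]$ \emph{good} if $K(n)W_{(i-1)n,in}\ge C_K2^{\kappa+2}$. A block contains $r$ independent sub--blocks of length $\ell$, and $W$ increases with the interval. By \eqref{eq:potter}, a block thus fails to be good with probability at most $(1-q)^r\le2^{-\kappa-2}$.

Take $N=(R+1)n$. Let $i_1<\cdots<i_J$ be the indices of the good blocks among the first $R$, and put $i_0=0$. Keep only the paths whose contacts before $N$ meet exactly these blocks. The jump into block $i_j$ has length at most $2^{i_j-i_{j-1}}n$, so \eqref{eq:potter} gives
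\[
Z_N\ge C_K^{-1}K(N)\,\zeta_N\,2^{-\kappa R}\,2^{(\kappa+2)J}.
\]
We have $\bbE\,2^{-(\kappa+2)J}\le2^{-(\kappa+1)R}$, and $J$ is independent of $\zeta_N$. Hence $\bbE[1/Z_N]\le C2^{-R}/K(N)$. Letting $R\to\infty$ gives $\mu\ge(\log2)/n$.
\end{proof}

The second criterion turns a bound on the median of $Y_\ell$ into a moment bound.

\begin{lemma}
\label{lem:F}
If $\ell\ge1$, $M\ge2$ and $\bbP(Y_\ell\ge M)\le1/2$, then
\[
\|\log Y_{2\ell}\|_2\le C\log M
\qquad\text{and}\qquad
\tf\le\frac{C\log M}\ell .
\]
\end{lemma}

\begin{proof}
Let $T=\min\{t:Y_t\ge M\}\wedge\ell$. Then $T\ge1$ and $\sum_{t=1}^T\rho_t\le Y_{T-1}<M$. The event $\{t\le T\}$ belongs to $\cF_{t-1}$, so \eqref{eq:step} gives
\[
\bbE Y_T\le1+C\,\bbE\sum_{t=1}^T\rho_t\le CM.
\]
By concavity of $x\mapsto\log^2(ex)$ on $[1,\infty)$, it follows that $\|\log Y_T\|_2\le C\log M$.

Now iterate this stopping rule. Set $T_0=0$, and let $T_{i+1}$ be the first $t\ge T_i$ with $Y_{T_i,t}\ge M$, or $T_i+\ell$ if that is earlier. Let $J$ be the first $i$ with $Y_{T_i,T_{i+1}}<M$. Then $T_{J+1}\ge\ell$. The event $\{J\ge i\}$ belongs to $\cF_{T_i}$ and has probability at most $2^{-i}$. By \eqref{eq:cut},
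\[
\log Y_\ell\le\sum_{i\ge0}\ind_{\{J\ge i\}}\log\big(C\,\Gamma_{T_i}Y_{T_i,T_{i+1}}\big).
\]
The charges after $T_i$ are IID and independent of $\cF_{T_i}$. By \eqref{eq:Gamma}, the $i$-th term therefore has norm at most $C2^{-i/2}\log M$. Thus $\|\log Y_\ell\|_2\le C\log M$.

Applying \eqref{eq:cut} at $t=\ell$ gives the bound on $\log Y_{2\ell}$. Applying it at every multiple of $\ell$, and using $Z_N\le Y_N$, gives $\tf\le\ell^{-1}\bbE\log(C\Gamma_0Y_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:log}]
In both models $k(0,v)\le\Gamma_0\zeta_v$, so $Y_\ell\le1+\Gamma_0W_{0,\ell}$. Take $\ell=\lceil C_1\tf^{-1}\log(2+1/\tf)\rceil$, and recall that $\tf$ is bounded on $I$.

Suppose that $\bbP(X_\ell\ge4^\kappa A)<1/4$. Then \eqref{eq:potter} and \eqref{eq:Gamma} give $\bbP(Y_\ell\ge C\ell^\kappa)\le1/2$. Lemma \ref{lem:F} yields $\tf\le C\log(2\ell)/\ell$, which is false if $C_1$ is a large enough constant. So Lemma \ref{lem:mu} applies with $q=1/4$, and $\mu\ge c/\ell$.
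\end{proof}

\subsection{Proof of Theorem \ref{th:lower} when $h_c<h_a$}
\label{sec:shift}

Since $h_c<h_a$, the sequence $\bbE Z_N$ is unbounded at $h=h_c$. As $Z_N$ decreases with $h$, we can fix an integer $m\ge1$ and a number $B$ such that
\begin{equation}
\label{eq:core}
\bbE\min(Z_m,B)\ge4\qquad\text{for every }h\le h_c .
\end{equation}
This is the only way in which the shift is used. Its first consequence is that a large sum of partition functions comes, with comparable probability, with a single large term.

\begin{lemma}
\label{lem:max}
Let $(u(y))_{y\ge0}$ be nonnegative and adapted to $(\cF_y)$, with $u(y+m)\ge u(y)Z_{y,y+m}$. For $a>0$ and integers $\ell,j\ge1$,
\[
\bbP\Big(\sum_{y=0}^\ell u(y)\ge a\Big)
\le(1+Bm)\,\bbP\Big(\max_{y\le\ell+jm}u(y)\ge a\Big)+(\ell+1)2^{-j}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{y:u(y)\ge a\}$ and $g(y)=\bbE[u(y);\sigma>y]\le a$. By \eqref{eq:core} and independence,
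\begin{align*}
2g(y)&\le\bbE\big[u(y)\min(Z_{y,y+m},B);\,\sigma>y\big]\\
&\le g(y+m)+Ba\,\bbP(y<\sigma\le y+m).
\end{align*}
Iterating $j$ times, we obtain
\[
g(y)\le2^{-j}a+Ba\sum_{i=0}^{j-1}2^{-i-1}\,\bbP\big(y+im<\sigma\le y+(i+1)m\big).
\]
Sum over $0\le y\le\ell$. For each $i$, a given value of $\sigma$ is counted at most $m$ times. Hence
\[
\frac1a\sum_{y=0}^\ell g(y)\le(\ell+1)2^{-j}+Bm\,\bbP(\sigma\le\ell+jm).
\]
By Markov's inequality, the left side bounds $\bbP(\sum_{y\le\ell}u(y)\ge a,\ \sigma>\ell)$. Adding $\bbP(\sigma\le\ell)$ completes the proof.
\end{proof}

At a site where a single term is large, the polymer can be restarted in fresh disorder. So once $Y_\ell$ is large, any value of $X_\ell$ can be amplified repeatedly. This forces $X_\ell$ to be very small when $\mu\ell$ is small.

\begin{lemma}
\label{lem:ampl}
There are a constant $M_0\ge2$ and an integer $s\ge1$ such that, for all integers $\ell,j\ge1$,
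\[
\bbP(Y_\ell\ge M_0)>\tfrac12\ \text{ and }\ \mu\ell\le2^{-sj}
\quad\Longrightarrow\quad
\bbP(X_\ell\ge2^{-j})\le2^{-j}.
\]
\end{lemma}

\begin{proof}
Let $p=1/(4(1+Bm))$, which does not depend on $M_0$. Assume that $\bbP(Y_\ell\ge M_0)>1/2$. Lemma \ref{lem:max}, with $u(y)=Z_y$ and with $\ell+3$ in place of $j$, gives
\begin{equation}
\label{eq:boost}
\bbP\Big(\max_{y\le5m\ell}Z_y\ge M_0\Big)\ge p .
\end{equation}
Assume also that $\bbP(X_\ell\ge2^{-j})>2^{-j}$. We will show that $\mu\ell>2^{-sj}$.

Let $w(y)=\sum_{x=1}^y\zeta_xZ_{x,y}$. Then $W_{0,n}=\sum_{y\le n}w(y)$, and $w(y')\ge w(y)Z_{y,y'}$ for $y\le y'$. Lemma \ref{lem:max}, with $u=w$, with $a=2^{-j}/K(\ell)$ and with $\ell+j+1$ in place of $j$, gives
\[
\bbP\Big(\max_{y\le4mj\ell}w(y)\ge a\Big)\ge p\,2^{-j}.
\]
Stop at the first site where $w\ge a$. By \eqref{eq:boost}, with conditional probability at least $p$ the process $w$ reaches $M_0a$ within $5m\ell$ further steps. Use this argument $j$ times in succession, and set $\ell'=9mj\ell$. With probability at least $q:=(p^2/2)^j$ we obtain
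\[
X_{\ell'}\ge K(\ell')\,aM_0^j\ge C_K^{-1}(9mj)^{-\kappa}(M_0/2)^j .
\]
Choose $M_0$ so large that the right side is at least $A(2/p^2)^{\kappa j}=Aq^{-\kappa}$ for every $j\ge1$. Lemma \ref{lem:mu} then gives
\[
\mu\ell\ge\frac{c\,(p^2/2)^j}{9mj}.
\]
This exceeds $2^{-sj}$ for every $j\ge1$ if $s$ is large enough.
\end{proof}

Next we show that $Y$ hardly grows across a scale at which $X$ is small.

\begin{lemma}
\label{lem:double}
For every $D>0$ there exists $C_D$ with the following property. If $\ell,j\ge1$, $\|\log Y_{2\ell}\|_2\le D$ and $\bbP(X_{2\ell}\ge2^{-j})\le2^{-j}$, then
\[
\bbP\Big(Y_{2\ell}>\big(1+C_D2^{-j/(8\kappa)}\big)Y_\ell\Big)\le\frac{C_D}{j^2}.
\]
\end{lemma}

\begin{proof}
Let $\gep=2^{-j/(2\kappa)}$ and $d=\lceil\gep\ell\rceil$. Since $X_{2\ell}\ge K(2\ell)\zeta_1$, we have $\bbP(X_{2\ell}\ge c\ell^{-\kappa})>1/2$. The hypothesis therefore forces $c\ell^{-\kappa}<2^{-j}$. In particular $1/\ell\le C\gep$, and so $d\le C\gep\ell$.

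Let $U_t$ be the sum of $Z_x$ over $x\ge0$ with $t-d<x\le t$. We have $\sum_{t=1}^\ell U_t\le d\,Y_\ell$. Hence there is a deterministic $t\in\{1,\ldots,\ell\}$ with $\bbE[U_t/Y_\ell]\le C\gep$. For this $t$, write
\[
Y_{2\ell}=Y_t+\sum_{v=t+1}^{2\ell}\Big(\sum_{x=0}^tZ_xk(x,v)\Big)Y_{v,2\ell}
\]
and apply \eqref{eq:flux}. For $x>t-d$ we use $\zeta_vK(v-x)\le Ck(t,v)$. For $x\le t-d$ we use $K(v-x)\le CK(d)\le C\gep^{-\kappa}K(2\ell)$. This gives
\begin{equation}
\label{eq:double}
\frac{Y_{2\ell}}{Y_\ell}\le1+C\,\frac{U_t}{Y_\ell}\,\Gamma_tY_{t,t+2\ell}
+C\gep^{-\kappa}K(2\ell)W_{t,t+2\ell}.
\end{equation}
By Markov's inequality, \eqref{eq:Gamma} and the hypotheses,
\begin{gather*}
\bbP\big(U_t>\gep^{1/2}Y_\ell\big)\le C\gep^{1/2},
\qquad
\bbP\big(\Gamma_tY_{t,t+2\ell}>\gep^{-1/4}\big)\le\frac{C(1+D)^2}{j^2},\\
\bbP\big(K(2\ell)W_{t,t+2\ell}\ge\gep^{2\kappa}\big)\le2^{-j}.
\end{gather*}
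Outside these three events, the right side of \eqref{eq:double} is at most $1+C\gep^{1/4}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower} when $h_c<h_a$]
Fix $h\in I$. Since $\tf>0$, we have $Y_\ell\to\infty$ almost surely. Let $\ell_0\ge1$ be the smallest power of two with $\bbP(Y_{\ell_0}\ge M_0)>1/2$. Then $\|\log Y_{\ell_0}\|_2\le C$. This follows from Lemma \ref{lem:F} at scale $\ell_0/2$, or directly if $\ell_0=1$. So there is a constant $M_1\ge M_0$, independent of $h$, with
\begin{equation}
\label{eq:M1}
\bbP(Y_{\ell_0}\ge M_1/2)\le1/4 .
\end{equation}
Let $\ell_1$ be the smallest power of two with $\bbP(Y_{\ell_1}\ge M_1)>1/2$. Then $\ell_1>\ell_0$. Lemma \ref{lem:F} at scale $\ell_1/2$ gives constants $D$ and $C$, independent of $h$, such that
\begin{equation}
\label{eq:l1}
\|\log Y_{\ell_1}\|_2\le D,\qquad\tf\le C/\ell_1 .
\end{equation}
Choose an integer $j_0\ge1$, also independent of $h$, so large that
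\[
\prod_{j\ge j_0}\big(1+C_D2^{-j/(8\kappa)}\big)^s\le2,
\qquad
s\sum_{j\ge j_0}\frac{C_D}{j^2}\le\frac14 .
\]

Suppose that $\mu\ell_1\le2^{-sj_0}$. For each $i\ge0$ such that $\ell:=2^{-i-1}\ell_1\ge\ell_0$, put $j=j_0+\lfloor i/s\rfloor$. Then $2\ell\mu\le2^{-sj}$ and $\bbP(Y_{2\ell}\ge M_0)>1/2$. Lemma \ref{lem:ampl} gives $\bbP(X_{2\ell}\ge2^{-j})\le2^{-j}$. Also $\|\log Y_{2\ell}\|_2\le D$ by monotonicity, so Lemma \ref{lem:double} applies to the pair $(\ell,j)$.

Each value of $j$ occurs for at most $s$ values of $i$. A union bound therefore gives
\[
\bbP(Y_{\ell_1}>2Y_{\ell_0})\le1/4.
\]
Together with \eqref{eq:M1}, this yields $\bbP(Y_{\ell_1}\ge M_1)\le1/2$, which contradicts the definition of $\ell_1$. Thus $\mu>2^{-sj_0}/\ell_1$, and \eqref{eq:l1} gives $\mu\ge c\,\tf$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower} when $h_c=h_a$}
\label{sec:noshift}

This case concerns only the pinning model. By the criterion \eqref{eq:relevant}, we have $1<\alpha\le3/2$. After a translation of $h$ we may assume that $\sum_nK(n)=1$, so that $\bbE\xi_1=1$ at $h=h_a$.

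We need a finite--size criterion for delocalization. It is a coarse--grained form of the fractional moment method of \cite{DGLT,GLT}.

\begin{lemma}
\label{lem:frac}
Consider the pinning model with $1<\alpha<2$. There are $\theta\in(0,1)$ and $\gep_0>0$, depending only on $K$, with the following property. If $\bbE X_{2\ell}^\theta\le\gep_0$ for some power of two $\ell\ge1$, then $\tf=0$.
\end{lemma}

\begin{proof}
Fix $1<\alpha_1<\alpha<\alpha_2<2$ and $\theta\in(1/\alpha_1,1)$. Given $N$, let $v(y)=\xi_yZ_{y,N}$ for $1\le y\le N$, and $v(y)=0$ for $y>N$. Put $V(a,b)=\sum_{a<y\le b}v(y)$. By stationarity, $\bbE V(a,a+\ell)^\theta$ depends only on $N-a$; call it $G(N-a)$. Let $N>2\ell$ and $G^*=\max_{n<N}G(n)$.

Set $u(x)=\sum_{z=1}^{x\wedge\ell}\xi_zZ_{z,x}$. For each $t\in(\ell,2\ell]$,
\[
V(0,\ell)=\sum_{1\le x\le t<y}u(x)K(y-x)v(y).
\]
Group the jumps according to whether $y-x\in(d/2,d]$, for $d=1,2,4,\ldots,\ell$, or $y-x>\ell$. With $U_d(t)=\sum_{t-d<x\le t}u(x)$, Potter's bounds give
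\begin{align*}
V(0,\ell)\le{}&C\sum_dK(d)\,U_d(t)\,V(t,t+d)\\
&+CK(\ell)\,W_{0,t}\sum_{i\ge0}(1+i)^{-\alpha_1}V\big(t+i\ell,t+(i+1)\ell\big).
\end{align*}
The variables $U_d(t)$ and $W_{0,t}$ are $\cF_t$--measurable, while the $V$ terms on the right are independent of $\cF_t$. Write $f_d(t)=\bbE U_d(t)^\theta$ and $g_d(t)=\bbE V(t,t+d)^\theta$. Using the subadditivity of $x^\theta$ and then that of $x^{1/2}$, we find
\begin{equation}
\label{eq:sqrt}
G(N)^{1/2}\le C\sum_d\big(K(d)^\theta f_d(t)g_d(t)\big)^{1/2}
+C\big(G^*\,\bbE X_{2\ell}^\theta\big)^{1/2}.
\end{equation}

We now average over $t\in(\ell,2\ell]$. We have $\sum_tU_d(t)\le d\,W_{0,2\ell}$ and $\sum_tV(t,t+d)\le d\,V(\ell,3\ell)$. By concavity,
\[
\frac1\ell\sum_tf_d(t)\le(d/\ell)^\theta\,\bbE W_{0,2\ell}^\theta,
\qquad
\frac1\ell\sum_tg_d(t)\le2(d/\ell)^\theta G^* .
\]
Moreover $K(d)\le C(\ell/d)^{\alpha_2}K(2\ell)$. By the Cauchy--Schwarz inequality, the average of the $d$-th term in \eqref{eq:sqrt} is thus at most
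\[
C(d/\ell)^{\theta(1-\alpha_2/2)}\big(G^*\,\bbE X_{2\ell}^\theta\big)^{1/2}.
\]
Since $\alpha_2<2$, these bounds are summable over dyadic $d\le\ell$. Hence $G(N)\le C_2\,G^*\,\bbE X_{2\ell}^\theta$, with $C_2$ depending only on $K$.

Take $\gep_0=1/C_2$. Then $G$ is bounded, by induction on $N$. As $G(N)\ge\bbE\xi_1^\theta\,\bbE Z_{N-1}^\theta$, Jensen's inequality gives $\tf=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower} when $h_c=h_a$]
Let $n\ge2$ be a power of two. By Lemma \ref{lem:frac}, $\bbE X_n^\theta>\gep_0$ for every $h<h_a$. By dominated convergence, $\bbE X_n^\theta\ge\gep_0$ at $h=h_a$.

We first work at $h=h_a$. Put $\bar K(x)=\sum_{i>x}K(i)$, and note that $nK(n)\le C\bar K(n)$. The paths with exactly $j$ contacts contribute at most $n(1-\bar K(n))^{j-1}$ to $\bbE W_{0,n}$. Hence $\bbE X_n\le C$. Also, the paths with at most $\eta/\bar K(n)$ contacts contribute at most $C\eta$ to $\bbE X_n$.

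Let $X_n'$ be the contribution of the remaining paths to $X_n$. For a small enough constant $\eta>0$, we get $\bbE(X_n')^\theta\ge\gep_0/2$. By H\"older's inequality, for every $a>0$,
\[
\gep_0/2\le a^\theta+C\,\bbP(X_n'\ge a)^{1-\theta}.
\]
So there are constants $a,q>0$, independent of $n$, with $\bbP(X_n'\ge a)\ge q$.

Now let $h=h_a-\delta$, with $0<\delta\le1$. Each contact gains a factor $e^\delta$, so
\[
\bbP\big(X_n\ge a\,e^{\delta\eta/\bar K(n)}\big)\ge q .
\]
Fix $R>1/\bar K(2)$ with $ae^{\eta R}\ge Aq^{-\kappa}$. Let $n\ge2$ be the smallest power of two with $\bar K(n)\le\delta/R$. Then Lemma \ref{lem:mu} gives $\mu\ge c/n$. By the choice of $R$ we have $n\ge4$, and so $\bar K(n/2)>\delta/R$.

It remains to show that $\tf\le C/n$. The function $\bar K$ is regularly varying with index $1-\alpha<0$. So there is a constant $\gamma>0$ such that
\[
\bar K(\gamma n)\ge2R\,\bar K(n/2)\ge2\delta\qquad\text{whenever }\gamma n\ge1 .
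\]
In that case
\[
\sum_iK(i)e^{-i/(\gamma n)}\le1-\tfrac12\bar K(\gamma n)\le e^{-\delta}.
\]
By induction on $N$ this implies $\bbE Z_N\le e^{N/(\gamma n)}$, and so $\tf\le1/(\gamma n)$. If $\gamma n<1$, the same bound follows from $\tf\le\delta\le1$.
\end{proof}

This completes the proof of Theorem \ref{th:lower}.

\subsection{Proof of Theorem \ref{th:upper}}

As in the proof of $\mu<\tf$ in \cite{GTloc}, we lower the free energy by changing the law of the charges. Here the change is adapted: it acts at the sites which, judging from the past, the polymer is likely to visit. Its effect is computed with martingale differences, in the spirit of \cite{AW}.

Set $r_t=Z_t/Y_t\in(0,1]$, so that $Y_{t-1}/Y_t=1-r_t$. Let $\chi(x)=\ind_{\{x>0\}}-\bbP(\go_1>0)$. For $0<\eta\le1/(2m)$, with $m$ as in \eqref{eq:core}, define a probability measure on $\cF_N$ by
\[
\frac{{\rm d}\bbQ}{{\rm d}\bbP}=\prod_{t=0}^{N-1}\big(1-\eta\,r_t\,\chi(\go_{t+1})\big),
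\qquad\text{and let}\qquad
\mathcal R=\bbE_\bbQ\sum_{t=0}^{N-1}r_t^2 .
\]
From $\log(1+x)\le x$ and $|\chi|\le1$, the relative entropy of $\bbQ$ with respect to $\bbP$ is at most $\eta^2\mathcal R$. Jensen's inequality therefore gives
\begin{equation}
\label{eq:entropy}
\Lambda_N:=-\log\bbE[1/Z_N]\le\bbE_\bbQ\log Z_N+\eta^2\mathcal R .
\end{equation}
We will prove that, with constants independent of $N$, $\eta$ and $h\in I$,
\begin{align}
\label{eq:gain}
\bbE_\bbQ\log Z_N&\le\bbE\log Z_N-c_1\eta\,\mathcal R,\\
\label{eq:many}
\bbE_\bbQ\log Z_N&\le C_3(\mathcal R+1).
\end{align}
These two bounds imply the theorem. Indeed, fix $\eta=\min\{1/(2m),c_1/2\}$. By \eqref{eq:entropy}, we then have both
\[
\Lambda_N\le\bbE\log Z_N-\tfrac12c_1\eta\mathcal R
\qquad\text{and}\qquad
\Lambda_N\le(C_3+1)(\mathcal R+1).
\]
Eliminating $\mathcal R$ gives $(1+c)\Lambda_N\le\bbE\log Z_N+C$. Dividing by $N$ and letting $N\to\infty$, we get $(1+c)\mu\le\tf$.

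\begin{proof}[Proof of \eqref{eq:gain}]
For $t<N$, the partition function $Z_N$ is an affine function of $\xi_{t+1}$ with nonnegative coefficients. The paths that visit both $t$ and $t+1$ show that its slope is at least $\frac12K(1)Z_tZ_{t+1,N}$. On the other hand, \eqref{eq:cut} and \eqref{eq:step} give
\[
Z_N\le C\,\Gamma_{t+1}(1+\xi_{t+1})\,Y_t\,Z_{t+1,N}.
\]
Both estimates hold for all positive values of the variables $\xi_n$. Thus
\[
\frac{\partial\log Z_N}{\partial\xi_{t+1}}\ge\frac{c\,r_t}{\Gamma_{t+1}(1+\xi_{t+1})}.
\]

Let $\Phi_t=\bbE[\log Z_N\mid\cF_t]$. The variable $\Gamma_{t+1}$ depends only on the charges after $t+1$, and $\bbE[1/\Gamma_{t+1}]\ge c$ by \eqref{eq:Gamma}. So, for fixed $\go_1,\ldots,\go_t$, the quantity $\Phi_{t+1}-c\,r_t\log(1+\xi_{t+1})$ is a nondecreasing function of $\go_{t+1}$. Two nondecreasing functions of one variable have nonnegative covariance, and $\chi(\go_{t+1})$ is centered. Hence
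\[
\bbE[\chi(\go_{t+1})\Phi_{t+1}\mid\cF_t]\ge c\,r_t\,\bbE[\chi(\go_1)\log(1+\xi_1)]\ge c_1r_t .
\]
In the last step we used that $\bbE[\chi(\go_1)\log(1+\xi_1)]$ is positive, since $\beta>0$, and continuous in $h$. It follows that
\[
\bbE_\bbQ[\Phi_{t+1}-\Phi_t\mid\cF_t]\le-c_1\eta\,r_t^2.
\]
Summing over $t$ gives \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:many}]
Let $\mathcal S=\bbE_\bbQ\sum_{t=0}^Nr_t$ and $\tilde\rho_t=\rho_t/Y_{t-1}\le1$. Under $\bbQ$, the conditional law of each charge given the past has density between $1/2$ and $3/2$ with respect to its original law. So \eqref{eq:step} gives
\[
\bbE_\bbQ\Big[\log\frac{Y_t}{Y_{t-1}}\,\Big|\,\cF_{t-1}\Big]\le C\tilde\rho_t,
\qquad
\bbE_\bbQ[r_t\mid\cF_{t-1}]\ge\frac{\tilde\rho_t}2\,\bbE\frac{\zeta_1}{1+\zeta_1}\ge c\tilde\rho_t .
\]
Therefore $\bbE_\bbQ\log Z_N\le\bbE_\bbQ\log Y_N\le C\mathcal S$.

It remains to bound $\mathcal S$ in terms of $\mathcal R$. For $t\le N-m$, put $\bar Z_t=\min(Z_{t,t+m},B)$. Then
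\[
r_{t+m}\ge r_t\bar Z_t\prod_{i=1}^m(1-r_{t+i})\ge r_t\bar Z_t-B\,r_t\sum_{i=1}^mr_{t+i}.
\]
By \eqref{eq:core} and the choice of $\eta$, we have $\bbE_\bbQ[\bar Z_t\mid\cF_t]\ge4(1-\eta)^m\ge2$. Take expectations, sum over $0\le t\le N-m$, and use $2r_tr_{t+i}\le r_t^2+r_{t+i}^2$. This gives
\[
\mathcal S\ge2(\mathcal S-m)-Bm(\mathcal R+1).
\]
Thus $\mathcal S\le2m+Bm(\mathcal R+1)$, and \eqref{eq:many} follows.
\end{proof}

This proves Theorem \ref{th:upper}. The copolymer has $h_c<h_a$ when $\alpha>1$, so this section and Section \ref{sec:shift} also prove the two bounds of Theorem \ref{th:cop}.

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. 130 (1990).

\bibitem{AZ} S. Albeverio and X. Y. Zhou, \emph{Free energy and some sample path properties of a random walk with random potential}, J. Stat. Phys. 83 (1996).

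\bibitem{AlZ} K. S. Alexander and N. Zygouras, \emph{Quenched and annealed critical points in polymer pinning models}, Comm. Math. Phys. 291 (2009).

\bibitem{BL} Q. Berger and H. Lacoin, \emph{Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift}, J. Inst. Math. Jussieu 17 (2018); arXiv:1503.07315.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BG} T. Bodineau and G. Giacomin, \emph{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. 117 (2004).

\bibitem{BGLT} T. Bodineau, G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Copolymers at selective interfaces: new bounds on the phase diagram}, J. Stat. Phys. 132 (2008); arXiv:0803.1766.

\bibitem{BHO} E. Bolthausen, F. den Hollander and A. A. Opoku, \emph{A copolymer near a selective interface: variational characterization of the free energy}, Ann. Probab. 43 (2015); arXiv:1110.1315.

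\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. 287 (2009).

\bibitem{DR} B. Derrida and M. Retaux, \emph{The depinning transition in presence of disorder: a toy model}, J. Stat. Phys. 156 (2014).

\bibitem{Fisher} D. S. Fisher, \emph{Critical behavior of random transverse-field Ising spin chains}, Phys. Rev. B 51 (1995).

\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GLT} G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Marginal relevance of disorder for pinning models}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{GTloc} G. Giacomin and F. L. Toninelli, \emph{The localized phase of disordered copolymers with adsorption}, ALEA 1 (2006).

\bibitem{GTsmooth} G. Giacomin and F. L. Toninelli, \emph{Smoothing effect of quenched disorder on polymer depinning transitions}, Comm. Math. Phys. 266 (2006).

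\bibitem{GTirr} G. Giacomin and F. L. Toninelli, \emph{On the irrelevant disorder regime of pinning models}, Ann. Probab. 37 (2009); arXiv:0707.3340.

\bibitem{GZ} G. Giacomin and M. Zamparo, \emph{Concentration and fluctuation phenomena in the localized phase of the pinning model}, arXiv:2405.16991.

\bibitem{T} F. L. Toninelli, \emph{Critical properties and finite-size estimates for the depinning transition of directed random polymers}, J. Stat. Phys. 126 (2007); arXiv:cond-mat/0604453.

\bibitem{Tcorr} F. L. Toninelli, \emph{Correlation lengths for random polymer models and for some renewal sequences}, Electron. J. Probab. 12 (2007).

\end{thebibliography}

\end{document}
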